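\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\h}{\tfrac12}
\newcommand{\wt}{\widetilde}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\AP}{\Pi^{\rm A}}

\title[Bessel periods on Arthur packets]{Bessel periods on Arthur packets of classical groups: a counterexample and a multiplicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan, Gross and Prasad conjectured that two members of local A-packets with a non-zero Bessel period always lie in the packets of some relevant pair of A-parameters. They also asked for the multiplicities in an entire A-packet. We disprove the conjecture for the split groups $\SO_{2n+2}\times\SO_{2n+1}$, $n\geq4$, over every $p$-adic field. In its place we prove a necessary condition for a period which holds for all irreducible representations of orthogonal and unitary groups. For A-parameters whose non-tempered blocks overlap no other block, we determine the multiplicity of every member of the packet, and in the relevant case we obtain a product formula for their sum.
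\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: branching laws for A-packets}

Let $E$ be a $p$-adic field with an involution $\iota$, possibly trivial, and let $F$ be the fixed field. Let $W\subset V$ be quadratic or Hermitian spaces over $E$ with $W^\perp$ split of odd dimension. For irreducible representations $\pi,\sigma$ of the isometry groups $G(V),G(W)$, the space of Bessel functionals on $\pi\boxtimes\sigma$ has dimension $m(\pi,\sigma)\leq1$ \cite{AGRS,GGP1}. A tempered Vogan L-packet contains exactly one pair with $m(\pi,\sigma)=1$, and root numbers identify it \cite{Wa2,BP,AG}.

Local components of discrete automorphic representations are governed by A-parameters $\psi=\sum\rho S_a\boxtimes S_b$ and their packets $\AP_\psi$. Here $S_a$ and $S_b$ are the irreducible representations of the Deligne and Arthur $\SL_2(\C)$ of dimensions $a$ and $b$. Two A-parameters are \emph{relevant} if there is a partial matching between their summands which pairs $\rho S_a\boxtimes S_b$ with $\rho S_a\boxtimes S_{b\pm1}$ and uses every summand with $b\geq2$. Chen, Chong and Wang \cite{CCW} proved that for relevant parameters, the L-packets inside the A-packets contain exactly one pair with a period. They also showed that a period on these L-packets does not force relevance.

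\subsection{The conjecture for A-packets and main results}

A representation can lie in several A-packets. The general conjecture of Gan, Gross and Prasad therefore allows a change of parameters.

\begin{Conj}[{\cite[Conj. 7.1]{GGP2}, \cite[Conj. 5.5(4)]{CCW}}]\label{conj}
If $\pi$ and $\sigma$ lie in A-packets and $m(\pi,\sigma)\neq0$, then there are A-parameters $\psi,\psi'$ such that $\pi\in\AP_\psi$, $\sigma\in\AP_{\psi'}$ and $(\psi,\psi'^\vee)$ is relevant.
\end{Conj}

The examples of \cite{CCW} are consistent with this conjecture, and it is proved there for co-tempered packets. Our first result is that it is false.

\begin{Thm}\label{T:counter}
For every $p$-adic field and every $n\geq4$, Conjecture \ref{conj} fails for the split groups $\SO_{2n+2}\times\SO_{2n+1}$. A counterexample is found in the L-packets attached to
\[
\psi_V=S_1\boxtimes S_3+S_3+\omega+\omega S_{2n-5},\qquad \psi_W=S_2\boxtimes S_3+\omega S_{2n-6},
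\]
where $\omega$ is a non-trivial quadratic character.
\end{Thm}

The same example refutes the two modified conjectures \cite[Conj. 9.4, 9.6]{CCW}.

Our second result is a substitute for Conjecture \ref{conj} which involves no choice of parameters and no unitarity. Call two L-parameters \emph{adjacent} if there is a partial matching between their irreducible summands which pairs
\[
\rho|\cdot|^eS_b\quad\text{with}\quad\rho|\cdot|^eS_{b\pm1}\quad\text{or}\quad\rho|\cdot|^{e\pm\frac12}S_b,
\]
and uses every summand with $b\geq2$. Write $\phi_\pi$ for the L-parameter of $\pi$ and $\widehat\pi$ for its Aubert--Zelevinsky dual.

\begin{Thm}\label{T:adj}
Let $\pi$ and $\sigma$ be arbitrary irreducible representations. If $m(\pi,\sigma)\neq0$, then $\phi_{\widehat\pi}$ and $\phi_{\widehat\sigma}^\vee$ are adjacent.
\end{Thm}

For co-tempered representations all the exponents $e$ vanish, and adjacency becomes relevance.

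In the introduction of \cite{GGP2}, the authors ask for the sum of the multiplicities over an entire A-packet and for the members which contribute, and they offer no prediction. We answer both questions for the following class. An A-parameter of good parity is \emph{separated} if, for each summand $\rho S_a\boxtimes S_b$ with $b\geq2$, the interval
\begin{equation}\label{E:int}
[B,A]=\left[\tfrac{a-b}2,\ \tfrac{a+b}2-1\right]
\end{equation}
meets the interval of no other summand with the same $\rho$. Summands are counted with multiplicity. This class contains all tempered parameters of good parity. It also contains all parameters with discrete diagonal restriction and $a\geq b$ throughout, from whose packets every packet of good parity is obtained by Jacquet functors \cite{At2}.

\begin{Thm}\label{T:count}
Let $\psi_V$ and $\psi_W$ be separated. The multiplicity of each member of $(\AP_{\psi_V}\times\AP_{\psi_W})^{\rm rel}$ is given by the explicit criterion of Theorem \ref{T:law}. If $(\psi_V,\psi_W^\vee)$ is relevant, then
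\[
\sum_{(\pi,\sigma)\in(\AP_{\psi_V}\times\AP_{\psi_W})^{\rm rel}}m(\pi,\sigma)=\prod\min(a+1,b).
\]
The product runs over the matched pairs $\{\rho S_a\boxtimes S_b,\ \rho S_a\boxtimes S_{b-1}\}$, omitting those in which $b=2$ and $\rho S_a\boxtimes S_1$ has even multiplicity in its parameter.
\end{Thm}

The superscript ``rel'' means that all relevant pure inner forms are included.

\begin{Rmk}
We use the local Langlands correspondence and the tempered Gan--Gross--Prasad theorem throughout. The other inputs of Theorem \ref{T:counter} are established results on split groups. For the groups not yet covered by the literature, Theorems \ref{T:adj} and \ref{T:count} carry the standing assumptions of \cite[Rmk. 1.3]{CCW}, and separated packets are understood as in Section \ref{S:packets}. We do not determine the multiplicities in packets with overlapping blocks, and adjacency is only a necessary condition.
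\end{Rmk}

\subsection{Relation to earlier work}

For general linear groups, Chan proved that relevance is equivalent to the existence of a period \cite{Ch1}, and later treated all irreducible representations \cite{Ch2}. Theorem \ref{T:adj} extends the co-tempered theorem of \cite{CCW}, which is the base of our induction. It is close in spirit to Yun's correlators \cite[Sect. 4]{GGP2} and to the constraints on nilpotent orbits in \cite{GS}. Packets of total multiplicity greater than one were constructed in \cite[Sect. 7]{GGP2}, and entire packets have been studied in low rank, for instance in \cite{GG}.

The Mackey inequalities that we use come from \cite{MW,CCW}. The passage from two one-sided periods to a period is due to Chan and appears as \cite[Lem. 7.4]{CCW}. Our language of arcs and points was suggested by the analogy with real unitary groups; see \cite{DHXZ}.

\subsection{Strategy of proof and organization}

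A pair $(\pi,\sigma)$ has a period as soon as each member has a period against the standard module of the other. These two conditions can be checked separately. In our counterexample each of them comes from a relevant pair of parameters, but no single relevant pair accounts for both.

The main new tool for constructing periods is Proposition \ref{P:parity}. Root numbers impose congruences on the Langlands data of any distinguished constituent of a standard module. Comparing two norms of the Langlands exponent then shows that only the Langlands quotient satisfies them. No knowledge of the composition series is needed.

Sections \ref{S:reps} and \ref{S:bessel} contain the preliminaries. Theorem \ref{T:adj} is proved in Section \ref{S:adj}, Theorem \ref{T:count} in Sections \ref{S:suff} and \ref{S:nec}, and Theorem \ref{T:counter} in Section \ref{S:counter}.

\section{Classical groups and their representations}\label{S:reps}

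\subsection{Notation}

We follow the notation of \cite{CCW}. The letter $\rho$ denotes a unitary supercuspidal representation of $\GL_{d_\rho}(E)$ or its parameter. We write $\Delta_\rho[x,y]$ and $Z_\rho[x,y]$ for the irreducible subrepresentation and quotient of $\rho|\cdot|^x\times\rho|\cdot|^{x-1}\times\cdots\times\rho|\cdot|^y$, and we put $\wt\tau={}^\iota\tau^\vee$. For irreducible representations, $\pi\hookrightarrow\tau\rtimes\pi'$ if and only if $\wt\tau\rtimes\pi'\twoheadrightarrow\pi$.

We write $D_\tau$ for the semi-simplified $\tau$-derivative. The functor $\D_\tau(\pi)=(\tau^\vee\otimes\Jac\pi)_{\GL_d}$ is right exact, being left adjoint to $\tau\rtimes-$. The infinitesimal character $\lambda_\phi$ is the same for all constituents of a representation induced from an irreducible one, and for all members of an A-packet.

We work with full orthogonal groups. In odd dimension, the parameter of a representation is that of its restriction to the special orthogonal group. Twisting both $\pi$ and $\sigma$ by $\det$ preserves $m(\pi,\sigma)$. Whenever we label or count pairs, we use this twist to make $-1$ act trivially on the odd orthogonal side.

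\subsection{Two kinds of standard modules}

We treat two settings at once.
\begin{itemize}
\item In the \emph{Langlands setting}, $\langle x,y\rangle_\rho=\Delta_\rho[x,y]$, and \emph{basic} means irreducible and tempered.
\item In the \emph{Zelevinsky setting}, $\langle x,y\rangle_\rho=\wt{Z_\rho[x,y]}$, and a basic representation is the Aubert--Zelevinsky dual of an irreducible tempered one. Its parameter means that of the tempered representation.
\end{itemize}
The following facts hold in both settings, and Aubert--Zelevinsky duality exchanges the two versions (see \cite[Sect. 2]{AM}).
\begin{itemize}
\item[(S1)] The non-zero Jacquet modules of $\langle x,y\rangle_\rho$ along maximal parabolic subgroups are the $\langle x,c\rangle_\rho\boxtimes\langle c-1,y\rangle_\rho$. We have $\wt{\langle x,y\rangle_\rho}=\langle-y,-x\rangle_{\wt\rho}$, and unlinked segments commute.
\item[(S2)] Let $\pi_0$ be basic with parameter $\phi_0$, and let $\langle u,-w\rangle_{\wt\rho}\boxtimes\pi_0'$ be an irreducible subquotient of a proper Jacquet module. Then $u\geq w$. If $u=w$, then $\pi_0'$ is basic with parameter $\phi_0-\rho S_{2w+1}-\wt\rho S_{2w+1}$.
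\end{itemize}
Property (S2) is Casselman's criterion together with the theory of the weak constant term \cite[Sect. III]{Wa1}; compare \cite[Cor. 4.4]{CCW}.

For a symbol $I=(y,x)_\rho$ with $x+y\in\Z_{\geq0}$, put
\[
\langle I\rangle=\langle x,-y\rangle_\rho,\qquad \phi_I=\rho|\cdot|^{\frac{x-y}2}S_{x+y+1},\qquad \D_I=\D_{\wt{\langle I\rangle}}.
\]
If $y<x$, we call $I$ an \emph{arc}, with \emph{top} $x$ and \emph{length} $x-y$. A \emph{standard module} is a representation $\langle I_1\rangle\times\cdots\times\langle I_r\rangle\rtimes\pi_0$ with arcs of non-increasing length and $\pi_0$ basic. Its parameter is $\phi_0+\sum(\phi_{I_i}+\wt\phi_{I_i})$. By (S1), a factor of maximal top can be moved to the front.

In the Langlands setting we write $\Delta_I$ for $\langle I\rangle$. Every irreducible $\pi$ is the unique irreducible quotient of a standard module $\M(\pi)$, whose tempered part we always denote by $\pi_0$. In the Zelevinsky setting, $\pi$ is a quotient of a standard module with parameter $\phi_{\widehat\pi}$.

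\begin{Lem}\label{L:S}
In either setting, let $\Sigma$ be a standard module with parameter $\phi$ and arcs $I_i=(y_i,x_i)_{\rho_i}$. Let $K=(u,w)_\rho$ with $u\leq w$. Assume that $y_i\notin\{-w,-w+1,\dots,u\}$ whenever $\rho_i\cong\rho$ and $x_i>w$. Then $\D_K(\Sigma)$ has a finite filtration by quotients of standard modules with parameter $\phi-\phi_K-\wt\phi_K$. In particular, it vanishes unless $\phi_K+\wt\phi_K\subset\phi$.
\end{Lem}

\begin{proof}
Let $\sigma_0$ be the basic part of $\Sigma$. The geometric lemma filters the Jacquet module of $\Sigma$ by representations
\[
(\alpha_1\times\cdots\times\alpha_r\times\tau\times\beta_r\times\cdots\times\beta_1)\boxtimes(\gamma_1\times\cdots\times\gamma_r\rtimes\sigma_0').
\]
Here $\langle I_i\rangle$ is cut into three consecutive, possibly empty, pieces $\alpha_i,\gamma_i,\wt\beta_i$, so that $\alpha_i=\langle x_i,*\rangle_{\rho_i}$ and $\beta_i=\langle y_i,*\rangle_{\wt\rho_i}$. The representation $\tau\boxtimes\sigma_0'$ is an irreducible subquotient of a Jacquet module of $\sigma_0$.

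Such a term contributes to $\D_K(\Sigma)$ only if its first factor has $\langle u,-w\rangle_{\wt\rho}$ as a quotient. By second adjointness and (S1), its non-empty factors are then consecutive pieces of $\langle u,-w\rangle_{\wt\rho}$, in increasing order from left to right. If $x_i>w$, the hypothesis forces $\alpha_i$ and $\beta_i$ to be empty.

The first non-empty factor contains $-w$. It is not an $\alpha_i$, because $-y_i>-x_i\geq-w$. If it is $\tau$, then (S2) shows that $u=w$ and that all other factors are empty, and it gives the parameter of $\sigma_0'$.

If it is $\beta_i$, then $x_i=w$ and $\beta_i=\wt{\langle I_i\rangle}$. A further non-empty factor would be some $\beta_j$ with $j<i$, $y_j>y_i$ and $x_j\leq x_i$. This contradicts the ordering by length. Hence $I_i=K$, and the second factor is $\Sigma$ with this arc deleted.
\end{proof}

\subsection{Arcs and points}

From now on we are in the Langlands setting, except in Section \ref{S:adj}. We say that $\pi$, or $\phi_\pi$, has \emph{good parity} if for every $\rho|\cdot|^x\subset\lambda_{\phi_\pi}$ we have $2x\in\Z$ and $\rho S_{2|x|+1}$ is (conjugate) self-dual of the same parity as $\phi_\pi$.

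Let $\pi$ have good parity, and fix $\rho$, which we often omit. The \emph{arcs} of $\pi$ are those of $\M(\pi)$. Let $n_\pi(z)$ be the multiplicity of $\rho S_{2z+1}$ in $\phi_{\pi_0}$. If it is positive, we call $z$ a \emph{point} of $\pi$, and we write $\eta_\pi(z)$ for the corresponding sign in the enhanced parameter. We put $\eta_\pi(-\h)=1$.

An arc $(y,x)$ \emph{covers} the positions $z\in x+\h+\Z$ with $|y+\h|\leq z\leq x-\h$. For $z\geq0$ this says that the segment of $\Delta_\rho[x,-y]$ contains $z+\h$ but not $-z-\h$. Let $c_\pi(z)$ be the number of arcs of $\pi$ which cover $z$.

We need three facts about tempered representations of good parity; see \cite[Lem. 4.1, Thm. 4.2, Prop. 5.2]{At1}, \cite[Sect. 7]{Xu1} and \cite[Sect. 4]{CCW}.
\begin{itemize}
\item[(J1)] $D_{\rho|\cdot|^z}(\pi_0)=0$ unless $z$ is a point, of multiplicity at least $2$ if $z=0$.
\item[(J2)] Let $z>0$ be a point of multiplicity one such that $z-1$ is not a point. If $z=\h$, assume that its sign is $1$. Then $\pi_0$ is a quotient of $\rho|\cdot|^{-z}\rtimes\pi_0'$, where $\pi_0'$ is the tempered representation obtained by moving $z$ to $z-1$ and keeping the signs. (For $z=\h$ the point is deleted.)
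\item[(J3)] Let $\pi$ have the single arc $I=(x-1,x)$, neither end of which is a point. The cokernel of $\pi\hookrightarrow\wt\Delta_I\rtimes\pi_0$ is the direct sum of the tempered representations with parameter $\phi_{\pi_0}+\rho S_{2x-1}+\rho S_{2x+1}$ whose signs extend $\eta_\pi$ and agree at $x-1$ and $x$.
\end{itemize}

\subsection{Separated A-packets}\label{S:packets}

Let $\psi$ be separated. For each summand, with interval $[B,A]$ as in \eqref{E:int}, choose an integer $l$ with
\[
0\leq l\leq b/2,\qquad B+l\geq-\h.
\]
The arcs $(B+j,A-j)_\rho$ with $0\leq j<l$ form its \emph{nest}, and $\{B+l,B+l+1,\dots,A-l\}$ is its \emph{core}. Consider the irreducible representations whose arcs are those of the nests, whose points are the non-negative elements of the cores (with multiplicity), and whose signs alternate along each core. We call any representation obtained in this way \emph{nested}.

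As the integers $l$ vary, these representations form the Vogan A-packet $\AP_\psi$. This is M{\oe}glin's construction \cite{Moe}, in the form given by \cite[Thm. 1.2, 1.3]{At2} for split odd orthogonal groups and by \cite{HLL} for even orthogonal groups. For the remaining groups we adopt it as the description of the packet.

In a nested representation, an end of an arc is never a point, and segments from different nests are unlinked. Deleting the outermost arc $I$ of a nest gives a nested representation $\pi^-$, and
\begin{equation}\label{E:outer}
\Delta_I\rtimes\pi^-\twoheadrightarrow\pi\hookrightarrow\wt\Delta_I\rtimes\pi^-.
\end{equation}

\section{Bessel periods, some inequalities and root numbers}\label{S:bessel}

We extend $m(\pi,\sigma)$ symmetrically to representations of finite length, as in \cite[Sect. 5.1]{CCW}. On the second Witt tower, we twist all representations of general linear groups and all parameters by $\iota$. Thus $\phi_\sigma$ now stands for what was $\phi_\sigma^\vee$ in the introduction, and the two sides play identical roles.

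\subsection{Inequalities from Mackey theory}

Let $\tau^{(\alpha)}$ be the $\alpha$-th Bernstein--Zelevinsky derivative of $\tau$, and put $\tau^{[\alpha]}=\tau^{(\alpha)}|\cdot|^{1/2}$. The non-zero derivatives of $\Delta_\rho[x,y]$ are the $\Delta_\rho[x,i]$ with $y\leq i\leq x+1$. Those of $Z_\rho[x,y]$ are itself and $Z_\rho[x-1,y]$.

\begin{Prop}[{\cite[Prop. 5.1]{CCW}}]\label{P:mackey}
For an irreducible representation $\tau$ of $\GL_d$,
\[
m\big(\pi,\D_{\wt{\tau^{[0]}}}(\sigma)\big)\leq m(\tau\rtimes\pi,\sigma)\leq\sum_{\alpha=0}^d m\big(\pi,\D_{\wt{\tau^{[\alpha]}}}(\sigma)\big).
\]
If $\tau$ is generic, and if for every $\alpha<d$ the functor $\D_{\wt{\tau^{[\alpha]}}}$ and its first derived functor vanish on $\sigma$, then $m(\tau\rtimes\pi,\sigma)=m(\pi,\sigma)$.
\end{Prop}

The next lemma is a familiar semicontinuity statement.

\begin{Lem}\label{L:mon}
Let $\pi,\sigma$ have finite length and let $I$ be an arc. If $m(\pi,\sigma)\neq0$, then $m(\Delta_I\rtimes\pi,\sigma)\neq0$.
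\end{Lem}

\begin{proof}
Put $\tau=\Delta_I$ and $R=\C[t^{\pm1}]$, and let $\tau_R$ be the universal unramified twist of $\tau$. Let $C$ be the $R$-module of Bessel coinvariants of $(\tau_R\rtimes\pi)\boxtimes\sigma$. Its fibres have dimensions $m(\tau|\cdot|^s\rtimes\pi,\sigma)$.

The filtration which proves Proposition \ref{P:mackey} is $R$-linear. The coinvariants of the layer $\alpha=d$ are free of rank $m(\pi,\sigma)$. For $\alpha<d$, they are the Bessel coinvariants of $\pi\boxtimes\sigma'$, where $\sigma'$ is the space of coinvariants of $\tau^{[\alpha]}\otimes\Jac\sigma$ under the elements of $\GL_{d-\alpha}$ with unit determinant. Since $\sigma'$ has finite length, this is a finite-dimensional space. Hence $C$ is finitely generated.

For $s$ in general position, central characters show that the last assertion of Proposition \ref{P:mackey} applies. So the support of $C$ is dense. It is also closed, and therefore every fibre is non-zero.
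\end{proof}

\begin{Lem}\label{L:remove}
Let $I=(y,x)_\rho$ be an arc and let $\Pi$ have finite length. Let $\Sigma$ be a quotient of a standard module which has no arc $(y',x')_\rho$ with $y'<y$ and $x'>x$.
\begin{enumerate}
\item We have $m(\Delta_I\rtimes\Pi,\Sigma)\leq m(\Pi,\Sigma)$.
\item Let $U$ be the Langlands quotient of $\Delta_I\times\Delta_\rho[v,-y-1]$, where $-y-1\leq v<x$. If $m(U\rtimes\Pi,\Sigma)\neq0$, then $\D_{\wt\delta}(\Sigma)\neq0$ for $\delta=\Delta_\rho[v+\h,-y-\h]$.
\end{enumerate}
\end{Lem}

\begin{proof}
The non-empty shifted derivatives of $\Delta_I$ are the $\Delta_K$ with $K=(u,x+\h)_\rho$ and $u\leq y-\h$. Lemma \ref{L:S} gives $\D_K(\Sigma)=0$ for each of them, and (1) follows.

In the Grothendieck group,
\[
U=\Delta_\rho[x,-y]\times\Delta_\rho[v,-y-1]-\Delta_\rho[x,-y-1]\times\Delta_\rho[v,-y].
\]
By the Leibniz rule, the non-zero derivatives of $U$ are the Langlands quotients of $\Delta_\rho[x,i]\times\Delta_\rho[v,-y-1]$ for $-y\leq i\leq x+1$ (compare \cite{LM}). So each non-zero $U^{[\alpha]}$ is either $\delta$ or a quotient of $\Delta_K\times\delta$ with $K$ as above. In the second case $\wt{U^{[\alpha]}}\hookrightarrow\wt\Delta_K\times\wt\delta$, and adjunction gives $\D_{\wt{U^{[\alpha]}}}(\Sigma)=0$. This proves (2).
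\end{proof}

\subsection{Standard modules and root numbers}

\begin{Prop}[{\cite{MW}, \cite[Thm. 5.2, Prop. 7.1, Lem. 7.2, 7.4]{CCW}}]\label{P:std}
Let $\pi,\sigma$ be irreducible.
\begin{enumerate}
\item We have $m(\M(\pi),\M(\sigma))=m(\pi_0,\sigma_0)$. This number is $1$ for exactly one pair in the relevant part of each Vogan L-packet, namely the pair labelled by the distinguished character of \cite[Sect. 6]{GGP1}.
\item If $m(\pi,\M(\sigma))\neq0$ and $m(\M(\pi),\sigma)\neq0$, then $m(\pi,\sigma)=1$.
\end{enumerate}
\end{Prop}

Let $\pi$ have good parity, and let $\rho S_{2z+1}$ have good parity for the other group. We write $\chi_\pi(z)$ for the sign which the formula for the distinguished character assigns to $\rho S_{2z+1}$. It is the root number $\epsilon(\phi_\pi\otimes\rho^\vee S_{2z+1})$, multiplied in the orthogonal case by
\[
\det(\rho S_{2z+1})(-1)^{\frac12\dim\phi_\pi}\cdot\det(\phi_\pi)(-1)^{\frac12\dim\rho S_{2z+1}}.
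\]
We put $\chi_\pi(-\h)=1$. Thus $m(\pi_0,\sigma_0)=1$ implies that $\eta_\sigma=\chi_\pi$ at every point of $\sigma$.

\begin{Lem}\label{L:sign}
Let $\pi$ have good parity.
\begin{enumerate}
\item For $u\geq0$ in the appropriate coset of $\Z$, we have $\chi_\pi(u-\h)\chi_\pi(u+\h)=(-1)^{n_\pi(u)}$.
\item If $\xi$ has the same infinitesimal character as $\pi$, then $\chi_\pi(z)\chi_\xi(z)=(-1)^{c_\pi(z)+c_\xi(z)}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $k=2z+1$. For a summand $\rho'|\cdot|^eS_n$ of $\phi_\pi$, let $X=\rho'\otimes\rho^\vee$. Up to a positive factor, its contribution to the root number is
\[
\epsilon(X)^{nk}\det(-{\rm Frob}\mid X^{I_E})^{nk-\min(n,k)}.
\]
The determinant is $-1$ if $\rho'\cong\rho$ and $1$ otherwise. Moreover, $\epsilon(X)^2$ is $1$ in the unitary case and $\det X(-1)$ in the orthogonal case. Since the summands coming from arcs occur in pairs, we obtain
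\[
\chi_\pi(z)=\kappa\cdot(-1)^{\sum_u n_\pi(u)\min(2u+1,\,2z+1)}.
\]
Here $\kappa$ depends only on $\rho$ and $\lambda_{\phi_\pi}$, and $\kappa=1$ if $k$ is even. Part (1) follows.

Let $d_w$ be the multiplicity of $\rho|\cdot|^w$ in $\lambda_{\phi_\pi}$. Modulo $2$, the exponent above is $\sum_{u>z}n_\pi(u)$ if $k$ is odd, and $d_0+\sum_{u>z}n_\pi(u)$ if $k$ is even. Finally,
\[
d_{z+1/2}\equiv c_\pi(z)+\sum_{u>z}n_\pi(u)\pmod2,
\]
which gives (2).
\end{proof}

\section{Period implies adjacency}\label{S:adj}

\begin{proof}[Proof of Theorem \ref{T:adj}]
We work in the Zelevinsky setting. It suffices to show that if $\Pi,\Sigma$ are standard modules with $m(\Pi,\Sigma)\neq0$, then their parameters are adjacent. We argue by induction on the total number of arcs.

If there is no arc, both representations are co-tempered. By \cite[Thm. 1.2]{CCW} their co-tempered A-parameters are relevant, and this is the assertion.

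\emph{Case 1: all tops lie in $\frac12\Z$.} Let $I=(y,x)_\rho$ be an arc of maximal top on either side, say $\Pi=\langle I\rangle\rtimes\Pi_1$. Then $x-y\geq1$. The shifted derivatives of $\langle I\rangle=Z_{\wt\rho}[y,-x]$ are the two representations $\langle K\rangle$ with
\[
K=(y+\h,x-\h)_\rho\quad\text{or}\quad K=(y-\h,x-\h)_\rho.
\]
By Proposition \ref{P:mackey}, $m(\Pi_1,\D_K(\Sigma))\neq0$ for one of them. If $\phi_I=\rho|\cdot|^eS_b$, then $\phi_K$ is $\rho|\cdot|^{e-1/2}S_b$ or $\rho|\cdot|^eS_{b-1}$ respectively. When $\phi_K=0$, the functor $\D_K$ is the identity and we put $\Sigma_1=\Sigma$.

Otherwise Lemma \ref{L:S} applies, because an arc of $\Sigma$ with top greater than $x-\h$ has both ends in $x+\Z$. It gives a standard module $\Sigma_1$ with $m(\Pi_1,\Sigma_1)\neq0$, whose parameter is that of $\Sigma$ minus $\phi_K+\wt\phi_K$.

By induction, the parameters of $\Pi_1$ and $\Sigma_1$ are adjacent. We complete the matching by pairing $\phi_I$ with $\phi_K$ and $\wt\phi_I$ with $\wt\phi_K$. If $\phi_K=0$, then $b=1$ and no partner is needed.

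\emph{Case 2: some arc $(y_1,x_1)_\rho$, say of $\Pi$, has $x_1\notin\frac12\Z$.} Let $\mathcal L$ be the class of representations $\langle x,-y\rangle_\rho$ with $x\in x_1+\Z$ on the side of $\Pi$, and with $x\in x_1+\h+\Z$ on the side of $\Sigma$. We allow either sign of $x-y$.

For $\delta\in\mathcal L$ and $\pi_0$ basic, $\delta\rtimes\pi_0$ is irreducible, since real reducibility points are half-integers. Hence $\delta\rtimes\pi_0\cong\wt\delta\rtimes\pi_0$. Moreover, $\delta$ commutes with all segments outside $\mathcal L$, and $\wt\delta$ is outside $\mathcal L$. We may therefore flip the factors dual to members of $\mathcal L$ one at a time, starting from the right. After this, neither module has such a factor, and the factors in $\mathcal L$ are ordered by non-increasing $x-y$.

Now repeat Case 1 with a factor $\langle I\rangle\in\mathcal L$ whose top is maximal among the factors in $\mathcal L$. The conclusion of Lemma \ref{L:S} holds for the resulting $K$, even if $u>w$. Indeed, for reasons of cuspidal support, the only non-empty factors in its proof are $\beta_i$ coming from $\mathcal L$, and the last paragraph of that proof applies unchanged.
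\end{proof}

\section{Support implies period}\label{S:suff}

\subsection{Periods against a tempered representation}

\begin{Prop}\label{P:parity}
Let $\pi$ be irreducible of good parity, and let $\sigma$ be irreducible and tempered with $m(\pi_0,\sigma)=1$. Assume for each $\rho$ that:
\begin{itemize}
\item[(a)] the closed intervals $[y,x]$ of the arcs of $\pi$ are pairwise disjoint;
\item[(b)] every position covered by an arc of $\pi$ is a point of $\sigma$;
\item[(c)] $n_\pi(u)\leq1$ whenever $y<u<x$ for an arc $(y,x)$ of $\pi$.
\end{itemize}
Then $m(\pi,\sigma)=1$.
\end{Prop}

\begin{proof}
Since $m(\M(\pi),\sigma)=1$, some irreducible constituent $\xi$ of $\M(\pi)$ has $m(\xi,\sigma)\neq0$. We show that $\xi=\pi$.

Let $\mu(\xi)$ be the Langlands exponent of $\xi$. Each arc $(y,x)_\rho$ contributes $d_\rho(x+y+1)$ coordinates equal to $\frac{x-y}2$, and the other coordinates are $0$. By Langlands' lemma \cite[XI.2.13]{BW}, $\mu(\xi)$ lies in the convex hull of the Weyl orbit of $\mu(\pi)$, and it is not a vertex unless $\xi=\pi$. Therefore
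\begin{equation}\label{E:norm}
\|\mu(\xi)\|_1\leq\|\mu(\pi)\|_1,\qquad\text{and}\qquad\|\mu(\xi)\|_2<\|\mu(\pi)\|_2\ \text{ if }\xi\neq\pi.
\end{equation}

\emph{Step 1: $c_\xi=c_\pi$.} The representations $\xi$ and $\pi$ have the same central and infinitesimal characters. Proposition \ref{P:std} gives $\chi_\xi=\eta_\sigma=\chi_\pi$ at the points of $\sigma$. By Lemma \ref{L:sign}(2), (a) and (b), $c_\xi(z)$ is odd whenever $c_\pi(z)\neq0$. As $c_\pi\leq1$, we get $c_\xi\geq c_\pi$ everywhere. On the other hand, summing the exponents in each segment gives
\[
\|\mu(\xi)\|_1=\sum_\rho d_\rho\sum_{z\geq0}(z+\h)\,c_\xi(z),
\]
and likewise for $\pi$. The first inequality in \eqref{E:norm} now forces $c_\xi=c_\pi$.

\emph{Step 2: the arcs of $\xi$.} Let $d_u$ be the multiplicity of $\rho|\cdot|^u$ in the common infinitesimal character. For $u\geq0$, either representation satisfies
\begin{equation}\label{E:diff}
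d_u-d_{u+1}=n(u)+\#\{x=u\}+\#\{y=u\}-\#\{y=-1-u\},
\end{equation}
where the counts are over its arcs $(y,x)$.

By (a), an uncovered position lies between any two arcs of $\pi$. So the positions covered by an arc of $\xi$ are all covered by a single arc of $\pi$. Fix an arc $(y,x)$ of $\pi$. Its positions are partitioned by arcs $(y_1,x_1),\dots,(y_r,x_r)$ of $\xi$, where
\[
x_1<\cdots<x_r=x,\qquad y_1\in\{y,-1-y\},\qquad y_{j+1}\in\{x_j,-1-x_j\}.
\]
Take $u=x_j$ with $j<r$. For $\pi$, the right side of \eqref{E:diff} is at most $1$ by (c). For $\xi$ it would be at least $2$ if $y_{j+1}=x_j$. Hence $y_{j+1}=-1-x_j$.

We also have $y_1\leq y$. This is clear if $y\geq-\h$. If $y\leq-1$, take $u=-1-y$. The right side of \eqref{E:diff} is then at most $0$ for $\pi$, and it would be at least $1$ for $\xi$ if $y_1=u$.

\emph{Step 3: conclusion.} By Step 2,
\[
\sum_j(x_j+y_j+1)=x+y_1+1\leq x+y+1.
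\]
So these arcs of $\xi$ contribute at most as many coordinates as $(y,x)$ does, and by Step 1 the sums of these coordinates agree. The coordinates contributed by $(y,x)$ are all equal. By the Cauchy--Schwarz inequality, applied to each arc of $\pi$, we get $\|\mu(\xi)\|_2\geq\|\mu(\pi)\|_2$. Thus $\xi=\pi$ by \eqref{E:norm}.
\end{proof}

\subsection{The branching law for nested representations}

For $I=(y,x)_\rho$, put $I^\circ=(y+\h,x-\h)_\rho$.

\begin{Def}
Let $\pi,\sigma$ be nested. We say that $\sigma$ \emph{supports} $\pi$ if every arc $I$ of $\pi$ satisfies one of the following:
\begin{itemize}
\item $I^\circ$ is an arc of $\sigma$;
\item $I$ is the innermost arc of its nest, and every position covered by $I$ is a point of $\sigma$.
\end{itemize}
\end{Def}

\begin{Thm}\label{T:law}
Let $\pi,\sigma$ be nested. Then $m(\pi,\sigma)=1$ if and only if $m(\pi_0,\sigma_0)=1$ and each of $\pi,\sigma$ supports the other.
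\end{Thm}

By Proposition \ref{P:std}, the first condition says that the pair is labelled by the distinguished character of its own L-parameters.

\begin{proof}[Proof of sufficiency]
By Proposition \ref{P:std}(2) and symmetry, it is enough to show that $m(\pi,\M(\sigma))\neq0$ whenever $m(\pi_0,\sigma_0)=1$ and $\sigma$ supports $\pi$. We use induction on the number of arcs of $\sigma$. If there is none, each nest of $\pi$ has at most one arc, and Proposition \ref{P:parity} applies.

Otherwise, write $\M(\sigma)=\Delta_J\rtimes\M(\sigma^-)$ with $J$ of maximal length. If $\sigma^-$ supports $\pi$, we conclude by induction and Lemma \ref{L:mon}.

If it does not, then $J=I^\circ$ for an arc $I$ of $\pi$. This arc is outermost in its nest, since the next arc outside it would require an arc of $\sigma$ longer than $J$. Delete $I$ to obtain $\pi^-$, which is supported by $\sigma^-$. We have $\Delta_J|\cdot|^{1/2}=\Delta_I$, and $\pi^-$ is a quotient of $\D_I(\pi)$ by \eqref{E:outer}. Proposition \ref{P:mackey} and induction give
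\[
m(\M(\sigma),\pi)\geq m(\M(\sigma^-),\D_I(\pi))\geq m(\M(\sigma^-),\pi^-)>0.\qedhere
\]
\end{proof}

\section{Period implies support}\label{S:nec}

Suppose that $\pi$ is nested and $m(\pi_0,\sigma_0)=1$. Since signs alternate along cores, Lemma \ref{L:sign}(1) gives the following.
\begin{equation}\label{E:core}
\text{If $z-\h$ and $z+\h$ lie in the same core of $\pi$, then $n_\sigma(z)$ is odd.}
\end{equation}

\subsection{The case of one arc}

\begin{Lem}\label{L:one}
Let $\pi$ be nested with a single arc $I=(y,x)_\rho$, and let $\sigma$ be irreducible, tempered and of good parity. If $m(\pi,\sigma)\neq0$, then every position covered by $I$ is a point of $\sigma$.
\end{Lem}

\begin{proof}
We have $m(\pi_0,\sigma)=1$. Suppose that $I$ covers a position $z$ which is not a point of $\sigma$. By \eqref{E:core}, either $z=x-\h$, or $z=y+\h$ and $y\geq-\h$.

We shall use R. Chen's theorem \cite{Che} that the higher Ext-analogues of the Bessel multiplicity vanish for tempered pairs. It implies that if $0\to\xi\to\Pi\to T\to0$ is exact and all constituents of $T$ are tempered, then
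\begin{equation}\label{E:add}
m(\Pi,\sigma)=m(\xi,\sigma)+m(T,\sigma).
\end{equation}

\emph{Case 1: $x=y+1$.} Let $T$ be the cokernel in (J3), and let $\phi'$ be its parameter. The arc $I$ covers only $z$. By Lemma \ref{L:sign}(2), replacing $\phi_\pi$ by $\phi'$ does not change the distinguished signs on $\sigma$. By Lemma \ref{L:sign}(1), $\chi_\sigma(y)=\chi_\sigma(x)$. So the distinguished pair for $(\phi',\phi_\sigma)$ consists of $\sigma$ and a summand of $T$. Now \eqref{E:add} gives $m(\wt\Delta_I\rtimes\pi_0,\sigma)\geq2$.

However, the non-empty shifted derivatives of $\wt\Delta_I$ are the $\Delta_K$ with $K=(u,z)_\rho$ and $u\leq z$. By Lemma \ref{L:S}, $\D_K(\sigma)=0$. Thus $m(\wt\Delta_I\rtimes\pi_0,\sigma)\leq m(\pi_0,\sigma)=1$, a contradiction.

\emph{Case 2: $x\geq y+2$ and $z=x-\h$.} Here $n_\pi(x-1)=1$ and $n_\pi(x)=0$. Let $\pi_0^+$ be obtained from $\pi_0$ by moving $x-1$ to $x$ and keeping the signs. Let $\xi$ be the Langlands quotient of $\rho|\cdot|^x\rtimes\pi_0$, and define $T$ by
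\[
0\to\xi\to\rho|\cdot|^{-x}\rtimes\pi_0\to T\to0.
\]
By (J2), $\pi_0^+$ is a quotient of $T$.

All constituents of $T$ are tempered. Indeed, a non-tempered constituent of the middle term has a segment representation of negative exponent in its Jacquet module. By the geometric lemma and Casselman's criterion, this is a constituent $\Delta_\rho[u,-x]$ of $\rho|\cdot|^{-x}\times\Delta_\rho[u,1-x]$, where $u<x$ and the second factor comes from $\pi_0$. That factor is empty by (S2), as $n_\pi(x-1)=1$. The remaining term $\rho|\cdot|^{-x}\boxtimes\pi_0$ occurs once, and it belongs to $\xi$.

The arc $(-x,x)$ of $\xi$ covers only $z$. As in Case 1, Lemma \ref{L:sign} gives $m(\pi_0^+,\sigma)=1$. By Proposition \ref{P:mackey} and (J1), $m(\rho|\cdot|^{-x}\rtimes\pi_0,\sigma)\leq1$. Hence $m(\xi,\sigma)=0$ by \eqref{E:add}.

Now $\pi$ is a quotient of $\Delta_\rho[x-1,-y]\times\rho|\cdot|^x\rtimes\pi_0$. For tempered $\pi'$, the representation $\Delta_\rho[x-1,-y]\rtimes\pi'$ is a standard module whose Langlands quotient is not $\pi$. It follows that $\pi$ is a quotient of $\Delta_\rho[x-1,-y]\rtimes\xi$, where the first factor may be empty. Lemma \ref{L:remove}(1) gives $m(\pi,\sigma)\leq m(\xi,\sigma)=0$, a contradiction.

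\emph{Case 3: $x\geq y+2$ and $z=y+\h\geq0$.} Here $n_\pi(y+1)=1$ and $y$ is not a point. If $y=-\h$, then $\eta_\pi(\h)=1$ by Lemma \ref{L:sign}(1). By (J2), $\pi$ is a quotient of $\Delta_I\times\rho|\cdot|^{-y-1}\rtimes\pi_0'$ with $\pi_0'$ tempered.

The subrepresentation $\Delta_\rho[x,-y-1]\rtimes\pi_0'$ is a standard module with a different Langlands quotient. So $\pi$ is a quotient of $U\rtimes\pi_0'$, with $U$ as in Lemma \ref{L:remove}(2) for $v=-y-1$. That lemma gives $D_{\rho|\cdot|^z}(\sigma)\neq0$, contrary to (J1).
\end{proof}

\subsection{Proof of Theorem \ref{T:law}: necessity}

Suppose that $m(\pi,\sigma)\neq0$. Then $m(\pi_0,\sigma_0)=1$. We use induction on the total number of arcs. Let $I=(y,x)_\rho$ be an arc of maximal top, say of $\pi$, and delete it to obtain $\pi^-$. By \eqref{E:outer} and Lemma \ref{L:remove}(1), $m(\pi^-,\sigma)\neq0$. So $\pi^-$ and $\sigma$ support each other, and it remains to check the condition for $I$.

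Suppose first that $I$ is not innermost. Put $I'=(y+1,x-1)_\rho$ and write $\M(\pi)=\Delta_I\times\Delta_{I'}\rtimes\Pi$. The subrepresentation $\Delta_\rho[x,-y-1]\times\Delta_\rho[x-1,-y]\rtimes\Pi$ is a standard module with a different Langlands quotient. So $\pi$ is a quotient of $U\rtimes\Pi$, with $U$ as in Lemma \ref{L:remove}(2) for $v=x-1$. Hence $\D_{I^\circ}(\M(\sigma))\neq0$, and $I^\circ$ is an arc of $\sigma$ by Lemma \ref{L:S}.

Suppose now that $I$ is the only arc of its nest and that $I^\circ$ is not an arc of $\sigma$. Then every arc $(y',x')_\rho$ of $\sigma$ has $y'<y$. Otherwise $y+\h\leq y'<x'\leq x-\h$, and one of the two ends lies in $[y+\frac32,x-\frac32]$. By \eqref{E:core} this end would be a point of $\sigma$, which is impossible.

Let $\pi_I$ be the Langlands quotient of $\Delta_I\rtimes\pi_0$, and let $\tau$ be the product of the other factors of $\M(\pi)$. Then $\tau\rtimes\pi_I$ is a quotient of $\M(\pi)$, so it surjects onto $\pi$, and $m(\tau\rtimes\pi_I,\M(\sigma))\neq0$.

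We remove the arcs other than $I$ from both sides, in order of decreasing top. Lemma \ref{L:remove}(1) applies at each step: the only possible obstruction is $I$, and it is excluded by $y'<y$. We arrive at $m(\pi_I,\sigma_0)\neq0$, and Lemma \ref{L:one} finishes the proof. \qed

\subsection{Proof of Theorem \ref{T:count}}

Only the product formula remains. Different choices of the integers $l$ in Section \ref{S:packets} give different pairs of L-parameters. For each choice, exactly one pair $(\pi,\sigma)$ has $m(\pi_0,\sigma_0)=1$. By Lemma \ref{L:sign}(1), this pair lies in the A-packets if and only if \eqref{E:core} holds on both sides. By Theorem \ref{T:law}, we must count the choices which satisfy this condition and mutual support.

Every non-tempered summand belongs to one matched pair. Consider a pair with intervals $[B,A]$ and $[B+\h,A-\h]$, and with integers $l$ and $l'$. Since both parameters are separated, the conditions for this pair involve no other summand, except for further copies of $\rho S_a\boxtimes S_1$ when $b=2$. So the count is a product over the pairs.

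The first nest is supported exactly when $l\leq l'+1$. The second is supported exactly when $l'\leq l$ or $l'=1$. The choice $(l,l')=(0,1)$ violates \eqref{E:core} at $z=A-\h$. This leaves $l\in\{l',l'+1\}$, and these choices correspond bijectively to the values $k=l+l'\in\{0,\dots,b-1\}$.

For such a choice, the two cores together consist of the elements of $\frac12\Z$ in $[B+\frac k2,A-\frac k2]$. Hence \eqref{E:core} holds on both sides, unless $b=2$, $k=0$ and $\rho S_a\boxtimes S_1$ has even multiplicity. The lower bounds on the cores reduce to $B+\frac k2\geq-\h$, that is, $k\geq b-a-1$. There are $\min(a+1,b)$ such values of $k$. In the exceptional case only $k=1$ survives. \qed

\section{Counterexample to ``period implies relevance'' for A-packets}\label{S:counter}

\begin{proof}[Proof of Theorem \ref{T:counter}]
The parameter $\psi_V$ is orthogonal of dimension $2n+2$ with trivial determinant, and $\psi_W$ is symplectic of dimension $2n$. Let $(\pi,\sigma)$ be the pair in the associated Vogan L-packets which is labelled by the distinguished character. Its Langlands data are as follows.
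\[
\begin{array}{c|c|c|c}
&\text{arc}&\text{points for }\rho=1&\text{points for }\rho=\omega\\\hline
\pi&(-1,1)_1&0,\ 1&0,\ n-3\\
\sigma&(-\h,\tfrac32)_1&\h&n-\tfrac72
\end{array}
\]
Thus $\M(\pi)=|\cdot|\rtimes\pi_0$ and $\M(\sigma)=\Delta_1[\frac32,\h]\rtimes\sigma_0$, and every point has multiplicity one.

By Lemma \ref{L:sign}(1), both signs of $\sigma$ are $-1$. Their product is $1$, so $W$ is split. Then $V\supset W$ is split too, because its discriminant is trivial. By \cite[Prop. 7.4.1]{Art}, $\pi\in\AP_{\psi_V}$ and $\sigma\in\AP_{\psi_W}$.

\emph{Step 1: the period is non-zero.} The arc of $\pi$ covers only $\h$, which is a point of $\sigma$. The arc of $\sigma$ covers $0$ and $1$, which are points of $\pi$. Proposition \ref{P:parity} gives
\[
m(\pi,\sigma_0)=m(\pi_0,\sigma)=1.
\]
By Lemma \ref{L:mon}, both $m(\pi,\M(\sigma))$ and $m(\M(\pi),\sigma)$ are non-zero. So $m(\pi,\sigma)=1$ by Proposition \ref{P:std}(2). Since $\phi_\pi$ has an orthogonal summand of odd dimension, $\pi$ remains irreducible on $\SO(V)$. We therefore obtain a period for the special orthogonal groups as well.

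\emph{Step 2: the A-parameters of $\pi$.} For an A-parameter $\psi$, let $\psi_1$ be the sum of its summands with $\rho=1$. We use \cite[Prop. 8.3]{Xu2}: if a member of $\AP_\psi$ has a non-zero $|\cdot|^t$-derivative, then $\psi_1$ has a summand $S_a\boxtimes S_b$ with $\frac{a-b}2=t$.

Suppose that $\pi\in\AP_\psi$. The infinitesimal character shows that $\psi_1$ restricts to $2S_3$ on the diagonal $\SL_2(\C)$. So $\psi_1$ has two summands, each equal to $S_3\boxtimes S_1$ or $S_1\boxtimes S_3$. At least one is $S_1\boxtimes S_3$, because $D_{|\cdot|^{-1}}(\pi)\neq0$.

If both were $S_1\boxtimes S_3$, then $\pi$ would embed in some $Z_1[1,-1]\rtimes\pi'$ by \cite[Prop. 2.4.3]{Art}. This would give $D_{|\cdot|^0}D_{|\cdot|^{-1}}(\pi)\neq0$. But $D_{|\cdot|^{-1}}(\M(\pi))=\pi_0$, and $D_{|\cdot|^0}(\pi_0)=0$ by (J1). Hence
\[
\psi_1=S_1\boxtimes S_3+S_3\boxtimes S_1.
\]

\emph{Step 3: no relevant parameter contains $\sigma$.} Suppose that $\sigma\in\AP_{\psi'}$ and that $(\psi,\psi')$ is relevant. The diagonal restriction of $\psi_1'$ is $S_2+S_4$. By Step 2, relevance forces $\psi_1'$ to contain exactly one of $S_1\boxtimes S_2$ and $S_1\boxtimes S_4$. So
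\[
\psi_1'=S_1\boxtimes S_4+S_2\boxtimes S_1\qquad\text{or}\qquad\psi_1'=S_1\boxtimes S_2+S_4\boxtimes S_1.
\]
Since $\sigma\hookrightarrow\Delta_1[-\h,-\frac32]\rtimes\sigma_0$, we have $D_{|\cdot|^{-1/2}}(\sigma)\neq0$. This excludes the first possibility.

For the second we use the closure ordering theorem \cite{HLLZ}: the monodromy operator of $\phi_{\psi'}$ lies in the closure of the orbit of that of $\phi_\sigma$ in the Vogan variety. The part of $\phi_\sigma$ with $\rho=1$ is $|\cdot|S_2+S_2+|\cdot|^{-1}S_2$, whose monodromy operator has square zero. So $\phi_{\psi'}$ cannot contain $S_4$. This excludes the second possibility and proves the theorem.
\end{proof}

\begin{Rmk}
The pair above lives on split groups and lies in the L-packets of the non-relevant parameters $\psi_V,\psi_W$. This disproves \cite[Conj. 9.4]{CCW}. Strong Ext relevance, as defined in \cite[Def. 9.5]{CCW}, would require a partner for $S_2\boxtimes S_3$ among $S_2\boxtimes S_2$, $S_2\boxtimes S_4$ and $S_3\boxtimes S_3$. None of these occurs in $\psi_V$, so \cite[Conj. 9.6]{CCW} fails as well.
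\end{Rmk}

\end{document}
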